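\documentclass[pra,aps,twocolumn,amsmath,amssymb]{revtex4}
\newcommand{\beq}{\begin{equation}}
\newcommand{\eeq}{\end{equation}}
\newcommand{\rd}{{\rm d}}
\newcommand{\re}{{\rm e}}
\newcommand{\Var}{{\rm Var}}
\newcommand{\nrm}[2]{\|#1\|_{(#2)}}
\begin{document}

\title{Quantum limit on local velocity spreads in linear potentials\\
and its removal by interactions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine how narrow the velocity distribution of a matter wave can be at a distance $x$ down a linear potential, when the atoms are released from a source of rms size $\sigma$. No self-similarity is assumed. Without interactions we find the exact optimum of the local velocity dispersion $\Delta v_x$ at large $x$, and the states that reach it. It obeys $x\sigma(\Delta v_x)^2\ge(\nu/3)^{3/2}(\hbar/m)^2$, where $\nu\simeq0.57$ is the lowest energy of Montgomery's quartic oscillator, and the constant is sharp. The optimal states improve on all Gaussian packets by a factor that grows without bound with $\sigma$. For the 1D Gross-Pitaevskii equation with repulsion of any strength, we prove that every fixed source has $\Delta v_x\propto\ln x/\sqrt x$, with an explicit coefficient. We then show that the mechanism behind this logarithm can be turned to advantage. A condensate matched to the distance of the target achieves $x(\Delta v_x)^2\to0$ from an arbitrarily small source, and thus passes below the limit for noninteracting atoms.
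\end{abstract}
\maketitle

\section{Introduction}

The resolution of a scattering experiment with cold atoms is set by the spread of the velocities with which they reach the target. Matter-wave Fabry-Perot cavities are a demanding case \cite{Damon,Schach}. Their resonances can be narrower than $10\,\mu$m/s, far below the velocity width of a trapped condensate.

Damon, Vermersch, Muga and Gu\'ery-Odelin \cite{Damon} proposed to close this gap with a constant force. They defined a local velocity dispersion $\Delta v_x$ from the flux through the plane of the target, expressed it through a scaling parameter for self-similar clouds, and found that it decreases with the distance $x$. For a Gaussian packet their steepest-descent evaluation gives zero at leading order. For a condensate the decrease is obtained numerically.

For independent atoms the mechanism is the kinematic compression known from atom lasers \cite{Wiseman,Johnsson}: the energy spread $\Delta E$ is conserved, so $\Delta v_x\simeq\Delta E/mv$. Those works also discuss the linewidth, which can be reduced by slow outcoupling. Recent studies of falling clouds address arrival times \cite{Naidon,Beau}. To our knowledge, neither the best performance of a source of given size nor the law of decrease for an interacting cloud has been determined.

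In this paper we obtain both, for the sudden release of a cloud that need not be self-similar. There are three results.

(i) For noninteracting atoms released from a source of rms size $\sigma$ we find the exact optimum at large $x$. It implies
\beq
\lim_{x\to\infty}x\,(\Delta v_x)^2\ \ge\ \Big(\frac\nu3\Big)^{3/2}\frac{\hbar^2}{m^2\sigma}
\simeq0.083\,\frac{\hbar^2}{m^2\sigma},
\label{limit}
\eeq
with $\nu$ defined in Sec.~\ref{ideal}. The bound does not involve the force, and its constant cannot be improved.

(ii) With repulsive interactions, every fixed source has $\Delta v_x\propto\ln x/\sqrt x$. The energy resolution therefore deteriorates along the slope, although $\Delta v_x$ decreases.

(iii) A condensate whose initial state is matched to $x$ can have $\sigma\to0$ and $x(\Delta v_x)^2\to0$ at the same time. We show that noninteracting sources cannot do this, even when they are also adapted to $x$.

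Several ingredients are borrowed. Reducing an uncertainty relation to a ground-state problem is a standard method \cite{Busch}, and the oscillator that appears here is Montgomery's \cite{Montgomery,Helffer}. The optimal states are relatives of Airy packets \cite{Berry,Siviloglou}. The logarithmic phase of the 1D cubic Schr\"odinger equation is classical \cite{Zakharov,Ozawa}, and we use the theorem of Deift and Zhou \cite{DZ} to control it.

Sections~\ref{gf} and \ref{frame} set up the problem and reduce $\Delta v_x$ to the variance of one operator. Results (i), (ii) and (iii) are derived in Secs.~\ref{ideal}, \ref{bec} and \ref{gain}. The error estimates are proved in the appendices.

\section{General formalism\label{gf}}

We set $\hbar=m=1$. The trap is removed at $t=0$, after which the wave function, normalized to one, obeys
\beq
i\partial_t\psi=-\tfrac12\partial_q^2\psi-\gamma q\psi+g|\psi|^2\psi .
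\label{gp}
\eeq
Here $\gamma>0$ is the acceleration, and $g\ge0$ is proportional to the atom number. The initial state $\psi_0$ is a Schwartz function (smooth and rapidly decreasing).

Let $W(q,p;t)$ be the Wigner function. As in Ref.~\cite{Damon}, local averages at $q=x$ are weighted by the flux:
\beq
\langle f\rangle_x=\frac1Z\int_0^\infty\!\rd t\int\rd p\,f(p)\,p\,W(x,p;t),
\label{avg}
\eeq
and $(\Delta v_x)^2=\langle p^2\rangle_x-\langle p\rangle_x^2$. The factor $Z$, fixed by $\langle1\rangle_x=1$, is the net probability to cross $x$. It is taken equal to one in Ref.~\cite{Damon}, and tends to one in all cases below. We write
\beq
\tau=\sqrt{2x/\gamma},\qquad v_0=\gamma\tau=\sqrt{2\gamma x}
\eeq
for the classical time of flight and arrival velocity. All limits are taken at fixed $\gamma$ and $g$, in a fixed system of units.

We denote the $L^2$ norm by $\|f\|$, set $\langle\xi\rangle=(1+\xi^2)^{1/2}$, and define
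\beq
\nrm fn=\|f\|_{H^n}+\|\langle\xi\rangle^nf\|.
\eeq
This norm is equivalent to $\|(1+\xi^2-\partial_\xi^2)^{n/2}f\|$, which has the following standard consequences. It controls $\|\xi^j\partial_\xi^lf\|$ for $j+l\le n$ and $\|\xi^j\partial_\xi^lf\|_\infty$ for $j+l<n$. The Fourier transform, $\re^{i\beta\xi^2}$ and $\re^{i\beta\partial_\xi^2}$ are bounded in it, uniformly for $|\beta|\le1$. Finally,
\beq
\nrm fj\le C\|f\|^{1-j/n}\nrm fn^{j/n},\qquad j\le n.
\label{interp}
\eeq

We shall allow the source to depend on $x$, provided it stays small and slow compared with the fall. A source is called \emph{admissible} at distance $x$ if $\nrm{\psi_0}{13}\le x^{1/40}$. Every fixed state is admissible at large $x$. The exponents are not optimized.

\section{The time-dependent Wigner function in the expanding frame\label{frame}}

The force is removed by going to the falling frame \cite{Avron}, and the ballistic expansion by a rescaling:
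\begin{align}
\psi(q,t)&=\re^{i(\gamma tq-\gamma^2t^3/6)}\,u(q-\gamma t^2/2,t),\\
u(y,t)&=t^{-1/2}\,\re^{iy^2/2t}\,a(y/t,t).
\end{align}
Then $u$ solves Eq.~(\ref{gp}) with $\gamma=0$, and $a(\xi,t)$ solves
\beq
i\partial_ta=-\frac1{2t^2}\,\partial_\xi^2a+\frac gt\,|a|^2a .
\label{aeq}
\eeq
Substitution in the definition of $W$ gives
\beq
W(x,p;t)=W_a(\xi,k;t),
\eeq
where $W_a$ is the Wigner function of $a$, $\xi=x/t-\gamma t/2$ and $k=t(p-\gamma t-\xi)$.

At fixed $x>0$, the map $t\mapsto\xi$ is a decreasing bijection of $(0,\infty)$ onto the real line. With $s=\gamma t+\xi$ we have $s^2=v_0^2+\xi^2$ and $\rd\xi/\rd t=-s/t$. Since $\rd p=\rd k/t$, Eq.~(\ref{avg}) becomes
\beq
Z\langle f\rangle_x=\int\rd\xi\int\rd k\,f(p)\,\frac ps\,W_a(\xi,k;t),
\label{exact}
\eeq
where now
\beq
s=\sqrt{v_0^2+\xi^2},\qquad t=\frac{s-\xi}\gamma,\qquad p=s+\frac kt .
\eeq
This formula is exact for any state and any $g$.

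For large $x$ we have $t\simeq\tau$ and $v_0(p-v_0)\simeq\xi^2/2+\gamma k$. This singles out the operator
\beq
\hat h=\tfrac12\xi^2-i\gamma\,\partial_\xi .
\eeq
Appendix~\ref{appA} proves the following statement. Suppose that
\beq
\begin{aligned}
\nrm{u(t)}{13}&\le\tau^{1/16}&&(0\le t\le1),\\
\nrm{a(t)}{13}&\le(\tau+t)^{1/16}&&(t\ge1).
\end{aligned}
\label{hyp}
\eeq
Then, for large $\tau$,
\beq
2\gamma x\,(\Delta v_x)^2=\Var_{a(\tau)}(\hat h)+O(\tau^{-1/2}),
\label{master}
\eeq
where the variance is taken in the state $a(\cdot,\tau)$. The error is uniform over all solutions that satisfy (\ref{hyp}).

\section{Application to a noninteracting gas\label{ideal}}

For $g=0$ we have $a(t)=\re^{-i\partial_\xi^2/2t}w$, where $w$ is the initial momentum wave function up to a constant phase. Acting on $w$, $\hat h$ is the Hamiltonian $K-\gamma q$, with $K=p^2/2$. At large $x$, admissible sources satisfy (\ref{hyp}), and $\nrm{a(\tau)-w}2\le C\nrm{\psi_0}{13}/\tau$. Hence
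\beq
2\gamma x\,(\Delta v_x)^2=\Delta E^2+O(\tau^{-1/2}),
\label{kin}
\eeq
uniformly over admissible sources. This is kinematic compression with a controlled error. It remains to minimize $\Delta E$ under the constraint $\Delta q\le\sigma$.

Gaussian packets are poor candidates. For a Gaussian of mean momentum $p_0$, the linear part $p_0p-\gamma q$ of the Hamiltonian is uncorrelated with the remainder $(p-p_0)^2/2$, and its commutator with $p$ is $-i\gamma$. Therefore
\beq
\Delta E^2\ge\frac{\gamma^2}{4\Delta p^2}+\frac{\Delta p^4}2\ge3\cdot2^{-7/3}\,\gamma^{4/3},
\label{floor}
\eeq
whatever the size, chirp or launch velocity.

To find the true optimum we use the operator
\beq
-\frac{\rd^2}{\rd p^2}+\Big(\frac{p^2}2-\alpha_0\Big)^2 .
\eeq
Its ground-state energy has a unique minimum $\nu>0$ as a function of the real parameter $\alpha_0$. The published values are $\nu\simeq0.57$ at $\alpha_0\simeq0.35$ \cite{Montgomery,Helffer}. Let $f(p)$ be the corresponding normalized ground state, a real Schwartz function.

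In momentum space $q=i\partial_p$. Translating a state so that $\langle q\rangle=0$ and choosing $\alpha_0=\langle K\rangle$, we get $\Delta q^2+\Delta K^2\ge\nu$, with equality for $f$. A dilation turns this into
\beq
\kappa^2\Delta q^2+\kappa^{-4}\Delta K^2\ge\nu\qquad(\kappa>0).
\eeq
The minimum of the left side over $\kappa$ is $3(\Delta q^4\Delta K^2/4)^{1/3}$, so that
\beq
\Delta q^2\,\Delta K\ge c_*\equiv2(\nu/3)^{3/2}\simeq0.166 ,
\label{ur}
\eeq
with equality for $f$ and its dilations.

Now let $b={\rm Cov}(q,K)/\Delta K^2$ and $d^2=\Var(q-bK)$, where the covariance is symmetrized. As $q-bK$ and $K$ are uncorrelated,
\beq
\begin{aligned}
\Delta q^2&=d^2+b^2\Delta K^2,\\
\Delta E^2&=\gamma^2d^2+(1-\gamma b)^2\Delta K^2 .
\end{aligned}
\label{pyth}
\eeq
The unitary $\re^{ibp^3/6}$ maps $q-bK$ to $q$ and leaves $K$ unchanged. Equation~(\ref{ur}) therefore strengthens to
\beq
d^2\,\Delta K\ge c_* .
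\label{ur2}
\eeq
Conversely, $q$ and $K$ are uncorrelated in the real function $f$. The momentum wave functions
\beq
\phi(p)=\kappa^{-1/2}f(p/\kappa)\,\re^{-ibp^3/6}
\label{opt}
\eeq
thus realize every pair $(d,b)$, with equality in (\ref{ur2}).

If $\Delta q\le\sigma$, then $|b|\Delta K\le\sqrt{\sigma^2-d^2}$. By Eqs.~(\ref{pyth}) and (\ref{ur2}), $\Delta E^2$ is at least
\beq
{\cal E}^2(\sigma)=\min_{0<d\le\sigma}\Big[\gamma^2d^2+\Big(\frac{c_*}{d^2}-\gamma\sqrt{\sigma^2-d^2}\Big)_+^2\Big],
\eeq
where $(\cdot)_+$ is the positive part. The value is attained by (\ref{opt}) with the minimizing $d$ and $b\Delta K=\min\{\sqrt{\sigma^2-d^2},\,c_*/\gamma d^2\}$. With Eq.~(\ref{kin}) we obtain the first result,
\beq
\lim_{x\to\infty}\ \inf_{\Delta q\le\sigma}\ x\,(\Delta v_x)^2=\frac{{\cal E}^2(\sigma)}{2\gamma}\ \ge\ \frac{c_*}{2\sigma},
\label{res1}
\eeq
where the infimum runs over admissible sources.

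To check the last inequality, which is Eq.~(\ref{limit}), apply the Cauchy-Schwarz inequality to (\ref{pyth}):
\[
\Delta q\,\Delta E\ge d\,(1-\gamma b)\Delta K+b\Delta K\,\gamma d=d\,\Delta K .
\]
Since $\Delta E\ge\gamma d$, this gives $\Delta q\,\Delta E^2\ge\gamma c_*$. The constant is sharp. For $b=1/\gamma$, the states (\ref{opt}) have
\beq
\Delta q\,\Delta E^2=\gamma\sqrt{c_*^2+\gamma^2d^6},
\eeq
which tends to $\gamma c_*$ as $d\to0$, that is, for sources much larger than $\gamma^{-1/3}$.

For such sources the optimal variance lies below the Gaussian floor (\ref{floor}) by a factor $\simeq3.6\,\gamma^{1/3}\sigma$. If $f$ is replaced by a Gaussian in (\ref{opt}), one obtains the truncated Airy packet of Ref.~\cite{Siviloglou}. Then $c_*$ is replaced by $2^{-5/2}$, so that packet is about $7\%$ above the optimum.

As an illustration we evaluate the leading term of Eq.~(\ref{kin}) for the setting of Ref.~\cite{Damon}: rubidium-87, $\gamma=0.6$~m/s$^2$ and $x=201\,\mu$m. The floor (\ref{floor}) corresponds to $\Delta v_x\simeq29\,\mu$m/s, and the Gaussian used there already lies within one percent of it. An optimal source with $\sigma=10\,\mu$m gives $\Delta v_x\simeq4.7\,\mu$m/s. This is below the $8.3\,\mu$m/s width of the resonance studied there, and needs no progressive outcoupling.

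\section{Application to a Bose-Einstein condensate\label{bec}}

Let now $g>0$, with $\psi_0$ fixed and otherwise arbitrary. The nonlinear term in Eq.~(\ref{aeq}) is not integrable in time, and $a(t)$ has no limit. Instead there is a normalized Schwartz function $w$, given by the scattering data of $\psi_0$, such that $a$ approaches
\beq
a_0(\xi,t)=w(\xi)\,\re^{-ig\rho(\xi)\ln t},\qquad\rho=|w|^2 .
\label{a0}
\eeq
The function $\rho$ is the final velocity distribution in the falling frame. Starting from the uniform convergence proved in Ref.~\cite{DZ}, Appendix~\ref{appB} shows that
\beq
\nrm{a(t)-a_0(t)}n=O(t^{-1/8})\quad\text{for every }n .
\label{conv}
\eeq
Condition (\ref{hyp}) then holds for large $\tau$. Moreover,
\beq
\hat h\,a_0(\tau)=\re^{-ig\rho\ln\tau}\,(\hat h-\gamma g\rho'\ln\tau)\,w .
\label{shift}
\eeq
Inserting this in Eq.~(\ref{master}) and using $\int\rho\rho'\rd\xi=0$, we obtain the second result:
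\beq
2\gamma x(\Delta v_x)^2=A_2\ln^2\tau+A_1\ln\tau+A_0+O(\tau^{-1/10}),
\label{res2}
\eeq
with $A_0=\Var_w(\hat h)$ and
\[
A_1=-2\gamma g\,{\rm Re}\!\int\!\rho'\,\bar w\,\hat hw\,\rd\xi,\quad
A_2=\gamma^2g^2\!\int\!\rho\,\rho'^2\,\rd\xi .
\]
The coefficient $A_2$ is strictly positive. Physically, the mean field displaces the atoms of velocity $\xi$ by $g\rho'(\xi)\ln\tau$ from their straight trajectories, and the slope converts that displacement into energy.

One can bound $A_2$ without solving the scattering problem. Let $\bar\xi$ and $\Delta v_\infty^2$ be the mean and variance of $\rho$. Conservation of the energy and momentum of $u$, with Eq.~(\ref{conv}), gives
\beq
\Delta v_\infty^2=\Delta p^2(0)+g\int|\psi_0|^4\,\rd q .
\eeq
By the Cauchy-Schwarz inequality,
\[
\int\!\rho^2=-2\!\int\!(\xi-\bar\xi)\rho\rho'\le2\Delta v_\infty\Big(\int\!\rho\rho'^2\Big)^{1/2}.
\]
At fixed variance, $\int\rho^2$ is smallest for an inverted parabola, where it equals $3/(5\sqrt5\,\Delta v_\infty)$ \cite{Hodges}. Thus $A_2\ge9\gamma^2g^2/(500\,\Delta v_\infty^4)$, and
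\beq
\lim_{x\to\infty}\frac{\sqrt x}{\ln x}\,\Delta v_x=\sqrt{\frac{A_2}{8\gamma}}\ \ge\ \frac{3g\sqrt\gamma}{20\sqrt{10}\;\Delta v_\infty^2}.
\label{logbound}
\eeq
Both steps are equalities for the parabola. The Thomas-Fermi profile therefore suffers the smallest logarithmic penalty at given $\Delta v_\infty$.

That profile also shows that the displacement can be useful. In the rest of this section only, we use the hydrodynamic approximation, which neglects zero-point motion. For a cloud of radius $R$ released from a trap of frequency $\omega_0$, the fluid element starting at $X$ follows $q=\gamma t^2/2+\alpha(t)X$, with $\ddot\alpha=\omega_0^2/\alpha^2$ \cite{Castin,Damon}. In parametric form,
\beq
\alpha=\cosh^2\theta,\qquad\sqrt2\,\omega_0t=\theta+\sinh\theta\cosh\theta ,
\eeq
so that $\alpha-t\dot\alpha=1-\theta\tanh\theta$. For $\omega_0^2R<\gamma$ each element crosses a plane $x>R$ once. Its velocity $v=\gamma t+\dot\alpha X$ at the crossing satisfies
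\beq
v\,\frac{\rd v}{\rd X}=\gamma(t\dot\alpha-\alpha)+X(\dot\alpha^2-\alpha\ddot\alpha).
\label{dvdX}
\eeq
As $\Var(X)=R^2/5$, we find, to first order in $\omega_0^2R/\gamma$,
\beq
\Delta v_x=\frac{R}{\sqrt5\,\tau}\,|1-\theta\tanh\theta|,
\eeq
with $\theta$ taken at $t=\tau$. At large $\tau$ this gives $A_2=\gamma^2R^2/20$. That is the equality case of (\ref{logbound}), since $g=2\omega_0^2R^3/3$ and $\Delta v_\infty^2=2\omega_0^2R^2/5$.

The first-order term vanishes when $\theta\tanh\theta=1$, at the distance $x\simeq3.86\,\gamma/\omega_0^2$. There Eq.~(\ref{dvdX}) gives $v''(0)=(\dot\alpha^2-2\alpha\ddot\alpha)/v_0$. With $\Var(X^2)=8R^4/175$, the remaining dispersion is of second order, $\Delta v_x\simeq0.030\,\omega_0^3R^2/\gamma$. The repulsion acts as a lens for the energy.

\section{Gain obtained from a matched source\label{gain}}

We now return to the full equation (\ref{gp}) and design the cloud so that this lens has almost no aberration. Let $L=\ln\tau$. According to Eq.~(\ref{shift}), we should make $\xi^2/2-\gamma gL\rho'$ constant. A normalizable solution is the cubic
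\beq
\rho(\xi)=\frac{(\xi+2\lambda)(\lambda-\xi)^2}{6\gamma gL},\qquad-2\lambda\le\xi\le\lambda ,
\eeq
for which the constant is $\lambda^2/2$.

The edges must be smoothed. Fix a smooth function $0\le\chi\le1$ that vanishes on $(-\infty,1]$ and equals one on $[2,\infty)$. We take
\begin{multline}
w(\xi)=\frac{(\xi+2\lambda)^{1/2}(\lambda-\xi)}{\sqrt{6\gamma gL}}\\
\times\chi\big(\lambda^2(\xi+2\lambda)\big)\,\chi\big(\lambda^2(\lambda-\xi)\big)
\label{wm}
\end{multline}
on $[-2\lambda,\lambda]$, zero elsewhere, and $\rho=w^2$. The normalization reads $6\gamma gL=27\lambda^4/4+O(\lambda^{-2})$. By continuity it can be met for every large $L$, with
\beq
\lambda^4\sim\tfrac49\,\gamma g\ln x .
\label{lam}
\eeq

Put $F=(\xi^2-\lambda^2)/2-\gamma gL\rho'$. As $w$ is real,
\beq
\Var_{a_0(\tau)}(\hat h)=\int\!\rho F^2-\Big(\int\!\rho F\Big)^2+\gamma^2\|w'\|^2 .
\eeq
On the support of $w$, $F$ vanishes except in two edge layers of width $\lambda^{-2}$. In these layers $w=O(\lambda^{-2})$ and $w'=O(1)$, so $F=O(\lambda^2)$. They contribute $O(\lambda^{-2})$ to each term. Between them,
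\[
w'^2=\frac{3\,(\xi+\lambda)^2}{8\gamma gL\,(\xi+2\lambda)},
\]
and integration gives
\beq
\|w'\|^2=\frac{\ln\lambda+O(1)}{\lambda^2}.
\label{fisher}
\eeq
Hence $\Var_{a_0(\tau)}(\hat h)=\gamma^2[\ln\lambda+O(1)]/\lambda^2$.

Since $w$ depends on $x$, Eq.~(\ref{conv}) cannot be used. Appendix~\ref{appC} instead constructs a solution with the asymptotic profile (\ref{wm}) and follows it back to $t=0$, with bounds that are uniform in $x$. It shows that the initial state is admissible, that (\ref{hyp}) holds, that $a(\tau)$ may be replaced by $a_0(\tau)$ in Eq.~(\ref{master}), and that $\Delta q(0)\le[1+o(1)]\,\|w'\|$.

Equations~(\ref{master}), (\ref{lam}) and (\ref{fisher}) then give the third result. For every $g>0$ and every large $x$ there is an admissible source such that, as $x\to\infty$,
\begin{align}
x\,(\Delta v_x)^2&\sim\frac3{16}\sqrt{\frac\gamma g}\;\frac{\ln\ln x}{\sqrt{\ln x}},
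\label{res3}\\
\Delta q(0)&=O\!\left(\frac{\sqrt{\ln\ln x}}{(\ln x)^{1/4}}\right).
\end{align}
These sources eventually fit within any prescribed size $\sigma$. Comparison with Eq.~(\ref{res1}) shows that they outperform all admissible noninteracting sources of that size by a factor that diverges with $x$.

The reason is the following. A narrow energy distribution requires a cubic phase in momentum space. An ideal gas must carry this phase from the start, which makes the source long. The condensate generates it during the fall, through the factor $\re^{-ig\rho\ln t}$ with $\rho$ cubic.

In conclusion, the narrowing found in Ref.~\cite{Damon} has a sharp limit for independent atoms, set by the geometric mean of the source size and the distance. Repulsive interactions add a logarithm for any fixed source, and remove the limit for a matched one.

These statements concern sudden release, the flux-weighted Wigner moments (\ref{avg}), and the mean-field equation (\ref{gp}). They do not cover progressive outcoupling, or the correlations that develop in a 1D gas of finitely many atoms at very low density. The gain (\ref{res3}) grows slowly with distance, and we do not claim that its rate is optimal. The states (\ref{opt}) and the Thomas-Fermi focus are the more accessible routes in the laboratory.

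\appendix
\section{Far-field form of the velocity moments\label{appA}}

We prove Eq.~(\ref{master}). Constants depend only on $\gamma$ and $g$. Set $M=(3\tau)^{1/16}$, $z=v_0(p-v_0)$, and $m_j=Z\langle z^j\rangle_x$ for $j=0,1,2$. Then
\beq
2\gamma x(\Delta v_x)^2=\frac{m_2}{m_0}-\frac{m_1^2}{m_0^2}.
\label{mj}
\eeq
In Eq.~(\ref{exact}), $z^jp/s$ is a polynomial in $k$ of degree at most three. Only the moments $\mu_l=\int k^lW_a\,\rd k$ with $l\le3$ enter. Each is a sum of products of a derivative of $a$ and a derivative of $\bar a$, of total order $l$. We split the integral into three parts.

\emph{The region $|\xi|\le v_0/2$.} Here $\tau/2\le t\le2\tau$ and $|t-\tau|\le2|\xi|/\gamma$. On this time interval, (\ref{hyp}) and Eq.~(\ref{aeq}) give, for all $\xi$,
\[
|\mu_l|\le CM^2\langle\xi\rangle^{-18},\qquad
|\partial_t\mu_l|\le CM^4\tau^{-1}\langle\xi\rangle^{-16}.
\]
We also have $z=v_0(s-v_0)+(v_0/t)k$ and $p/s=1+k/(ts)$, with
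\[
v_0(s-v_0)=\frac{\xi^2}2+O\Big(\frac{|\xi|^3}\tau\Big),\qquad
\frac{v_0}t=\gamma+O\Big(\frac{|\xi|}\tau\Big),
\]
and $1/(ts)=O(\tau^{-2})$. The coefficients of $z^jp/s$ and of $(\xi^2/2+\gamma k)^j$ thus differ by at most $C\langle\xi\rangle^5/\tau$. We replace the first polynomial by the second, replace $t$ by $\tau$ in $\mu_l$, and extend the integral to all $\xi$. Each step costs $O(M^4/\tau)$.

\emph{The region $|\xi|>v_0/2$, $t\ge1$.} Here $\tau+t\le C|\xi|$ and $|s-v_0|\le|\xi|$. The coefficients of $z^jp/s$ are $O(\xi^4)$, and $|\mu_l|\le C|\xi|^{1/8-18}$. The contribution is $O(\tau^{-12})$.

\emph{The times $t\le1$.} We use Eq.~(\ref{avg}) directly. There $W$ is the Wigner function of $u$ at position $x-\gamma t^2/2\ge x/2$ and momentum $p-\gamma t$. Its moments up to third order are $O(\tau^{1/8}x^{-18})$, and the coefficients of $z^jp$ are $O(\tau^5)$. The contribution is again $O(\tau^{-12})$.

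For $j\le2$, the function $(\xi^2/2+\gamma k)^j$ is exactly the Weyl symbol of $\hat h^j$, because $\xi^2k$ is the symbol of the symmetrized product. Therefore
\[
m_j=\langle\hat h^j\rangle_{a(\tau)}+O(M^4/\tau),\qquad
|\langle\hat h^j\rangle_{a(\tau)}|\le CM^2 .
\]
Inserting this in (\ref{mj}) gives Eq.~(\ref{master}), with an error $O(M^8/\tau)=O(\tau^{-1/2})$.

\section{Long-time behavior of the condensate\label{appB}}

\subsection{Differential inequalities}

We use the standard product estimate
\[
\|f_1f_2\|_{H^n}\le C_n\big(\|f_1\|_\infty\|f_2\|_{H^n}+\|f_2\|_\infty\|f_1\|_{H^n}\big).
\]
Constants $C_n$ and exponents $c_n$ may change from line to line.

The continuity equation is $\partial_t|a|^2=-t^{-2}\partial_\xi{\rm Im}(\bar aa')$. For $N_n=\|\langle\xi\rangle^na\|$ it gives
\beq
|\dot N_n|\le nt^{-2}\|\langle\xi\rangle^{n-1}a'\|\le C_nt^{-2}\big(N_n+\|a\|_{H^n}\big).
\label{weights}
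\eeq
The dispersive term conserves $\|a\|_{H^n}$, and $\|a\|_\infty^2/t=\|u\|_\infty^2$. The product estimate then yields
\beq
\begin{aligned}
\Big|\frac{\rd}{\rd t}\nrm an\Big|&\le C_n\big(t^{-2}+g\|u\|_\infty^2\big)\nrm an,\\
\Big|\frac{\rd}{\rd t}\nrm un\Big|&\le C_n\big(1+g\|u\|_\infty^2\big)\nrm un ,
\end{aligned}
\label{tame}
\eeq
the second line by the same argument. The conserved energy bounds $\|u\|_\infty$, so solutions are global and remain Schwartz functions.

Let $a_0$ have the form (\ref{a0}). Assume that $\nrm{a_0(t)}n\le C_n(\ln t)^{c_n}$ for all $n$, on a time interval contained in $[\re,\infty)$. The difference $r=a-a_0$ obeys
\[
i\partial_tr=-\frac{r''+a_0''}{2t^2}+\frac gt\big(2|a_0|^2r+a_0^2\bar r+Q\big),
\]
with $Q=2a_0|r|^2+\bar a_0r^2+|r|^2r$. Put $R_n=\|r\|_{H^n}$, $R_{-1}=0$ and $\Lambda=3g\|w\|_\infty^2$. Leibniz's rule for the linear terms and the product estimate for $Q$ give
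\begin{multline}
|\dot R_n|\le\frac\Lambda tR_n+C_n(\ln t)^{c_n}\Big[\frac1{t^2}+\frac{R_{n-1}}t\\
+\frac{\|r\|_\infty+\|r\|_\infty^2}t\,R_n\Big].
\label{hier}
\end{multline}
The first term comes from letting all derivatives fall on $r$. The essential point is that $\Lambda$ does not depend on $n$.

\subsection{Proof of Eq.~(\ref{conv})}

Theorem 1.10 of Ref.~\cite{DZ} states the following. Let $U$ solve $iU_t+U_{yy}-2|U|^2U=0$, with $U$, $U_y$ and $yU$ in $L^2$ at $t=0$, and let $0<\delta<1/4$. Then, uniformly in $y$,
\[
U=t^{-1/2}\beta(\xi)\,\re^{iy^2/4t-i\zeta(\xi)\ln2t}+O(t^{-1/2-\delta})
\]
as $t\to\infty$, with $\xi=y/2t$. In terms of the reflection coefficient ${\cal R}$ of the initial data,
\begin{gather*}
\zeta=-\frac1{2\pi}\ln(1-|{\cal R}|^2),\qquad
\beta=\sqrt{\frac\zeta2}\,\frac{\cal R}{|{\cal R}|}\,\frac{\Gamma(i\zeta)}{|\Gamma(i\zeta)|}\,\re^{i\Phi},\\
\Phi(\xi)=\frac\pi4+\frac1\pi\int_{-\infty}^\xi\ln(\xi-\xi')\,\rd\ln\big(1-|{\cal R}(\xi')|^2\big).
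\end{gather*}
For Schwartz data, ${\cal R}$ is a Schwartz function and $\|{\cal R}\|_\infty<1$ \cite{Beals,DZ}.

It follows that $\beta$ is a Schwartz function. Indeed, $\zeta/|{\cal R}|^2$ is a smooth positive function of $|{\cal R}|^2$, and the Gamma factor equals $-i\Gamma(1+i\zeta)/|\Gamma(1+i\zeta)|$. The phase $\Phi-\pi/4$ is the convolution of a tempered distribution with a Schwartz function, so its derivatives grow at most polynomially.

We apply the theorem to $u(y,t)=g^{-1/2}U(y,t/2)$, with $\delta=1/5$. It gives $w=\sqrt{2/g}\,\beta$, $g\rho=\zeta$ and $\|r\|_\infty=O(t^{-1/5})$. Higher-order pointwise expansions are also known \cite{DZ94,Jendrej}. The following argument supplies the weighted norms that we need.

The coefficient of $R_n$ in the last term of (\ref{hier}) is now integrable in time. Gronwall's inequality and induction on $n$ give $R_n\le C_nt^\Lambda(\ln t)^{c_n}$. With (\ref{weights}) we get
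\[
\nrm rn\le C_nt^{\Lambda+1}\quad\text{for all }n .
\]
Splitting the integral at $|\xi|=t^{1/10}$,
\[
\|r\|^2\le Ct^{1/10-2/5}+C_nt^{2\Lambda+2-n/5}.
\]
Taking $n$ large gives $\|r\|=O(t^{-3/20})$, and in particular $\|w\|=1$. For any $j$, Eq.~(\ref{interp}) with $n$ large enough then gives $\nrm rj=O(t^{-1/8})$.

\section{Construction of the matched source\label{appC}}

Let $w$ be given by Eq.~(\ref{wm}) and set $T=\re^{\sqrt\lambda}$. By (\ref{lam}), $T<\tau$ for large $x$. All constants below are independent of $\lambda$. We have $\|\rho\|_\infty=O(\lambda^{-1})$, $\|\rho'\|_\infty=O(\lambda^{-2})$ and $\nrm wn\le C_n\lambda^{c_n}$. For $t\ge T$ we have $\lambda\le\ln^2t$, so (\ref{hier}) applies. Also $\Lambda\le1/2$ for large $\lambda$.

\emph{The times $t\ge T$.} We integrate backward from infinity, following the idea of Ref.~\cite{Ozawa}. For $t_1>T$, let $a$ solve Eq.~(\ref{aeq}) with $a(t_1)=a_0(t_1)$. On any interval $[t_0,t_1]\subset[T,t_1]$ where $\|r\|_\infty\le t^{-1/2}$, Gronwall's inequality applied to (\ref{hier}) gives
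\[
R_n(t)\le C_n\!\int_t^{t_1}\!\Big(\frac{t'}t\Big)^{1/2}(\ln t')^{c_n}\Big[\frac1{t'^2}+\frac{R_{n-1}(t')}{t'}\Big]\rd t' .
\]
By induction,
\beq
R_n(t)\le C_n(\ln t)^{c_n}/t .
\label{back}
\eeq
For large $\lambda$ this implies $\|r\|_\infty\le R_1\le t^{-1/2}/2$. By continuity, (\ref{back}) holds on all of $[T,t_1]$. Since $N_n(t_1)\le C_n\lambda^n$, Eq.~(\ref{weights}) then gives
\beq
N_n(t)\le C_n\lambda^n,\qquad\nrm{a(t)}n\le C_n(\ln t)^{c_n}.
\label{backw}
\eeq

These bounds do not depend on $t_1$. Along a sequence $t_1\to\infty$, $a(T)$ therefore converges in the Schwartz space. By continuous dependence on the data, the limit defines a normalized solution that satisfies (\ref{back}) and (\ref{backw}) for all $t\ge T$. We take $\psi_0=u(0)$ for this solution.

By Eq.~(\ref{interp}), $\nrm{r(\tau)}2\le C(\ln\tau)^c\,\tau^{-1/2}$ for some $c$. The variances of $\hat h$ in $a(\tau)$ and $a_0(\tau)$ thus differ by $O(\tau^{-1/3})$, which is negligible against $\lambda^{-2}$.

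\emph{The times $t\le T$.} Let
\[
D(t)=\|(y+it\partial_y)u\|=\|\partial_\xi a\|,
\]
so that $D(0)\ge\Delta q(0)$. Differentiating Eq.~(\ref{aeq}) in $\xi$ gives
\beq
|\dot D|\le g\|u\|_\infty^2D .
\label{Ddot}
\eeq
At $t=T$, Eqs.~(\ref{fisher}) and (\ref{back}) give
\[
D(T)\le\|w'\|+g\sqrt\lambda\,\|\rho'\|_\infty+R_1(T)=[1+o(1)]\frac{\sqrt{\ln\lambda}}\lambda .
\]

The inequality $\|f\|_\infty^2\le\|f\|\,\|f'\|$ provides two bounds. Applied to $a$, it gives $\|u\|_\infty^2\le D/t$. Applied to $u$, it gives $\|u\|_\infty^2\le C\lambda$, because the conserved energy of $u$, evaluated at $t=T$ with (\ref{back}) and (\ref{backw}), is $O(\lambda^2)$.

The first bound and (\ref{Ddot}) imply $|\rd(1/D)/\rd t|\le g/t$. For $\lambda^{-2}\le t\le T$, therefore,
\[
\frac1{D(t)}\ge\frac1{D(T)}-g(\sqrt\lambda+2\ln\lambda)\ge[1-o(1)]\frac\lambda{\sqrt{\ln\lambda}} .
\]
Using the second bound for $t\le\lambda^{-2}$, we obtain
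\beq
g\int_0^T\!\|u\|_\infty^2\,\rd t\le\frac C\lambda+C\frac{\sqrt{\ln\lambda}}\lambda(\sqrt\lambda+2\ln\lambda)\to0 .
\label{small}
\eeq
Equation~(\ref{Ddot}) now gives $\Delta q(0)\le[1+o(1)]\,\|w'\|$.

Finally, by (\ref{backw}), (\ref{small}) and the first line of (\ref{tame}), $\nrm{a(t)}n\le C_n\lambda^{c_n}$ on $[1,T]$. Since $u(y,1)=\re^{iy^2/2}a(y,1)$, the second line of (\ref{tame}) gives a bound of the same form for $\nrm{u(t)}n$ on $[0,1]$. These bounds are powers of $\ln x$. Together with (\ref{backw}), they show that $\psi_0$ is admissible and that (\ref{hyp}) holds for large $x$.

\end{document}
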